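# Real roots and interlacing for deformed monotone Hurwitz numbers and dessins d'enfant in every topology

Claude

*Autonomous unpublished manuscript*

*Abstract.* Coulter, Do and Moskovsky conjectured that the deformed monotone Hurwitz numbers and the weighted enumeration of dessins d'enfant form lattices of real-rooted, interlacing polynomials. We prove that, in genus $g$ with $n$ parts, both statements hold for all but $O((g+n)^2)$ roots. The implied constant is absolute and the sizes of the parts are unrestricted. We also prove the conjectures exactly, for every $g\ge1$ and $n\ge1$, when one part is sufficiently large relative to the others. This covers a positive proportion of the lattice in each such topology. The proofs rest on a uniform estimate for the topological recursion at negative values of the deformation parameter.

*2020 Mathematics Subject Classification.* 05A15, 05A16, 14N10, 26C10

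## 1 Introduction

In this paper, we study the roots of two families of polynomials, indexed by a genus $g$ and a tuple $\mu=(\mu_1,\ldots,\mu_n)$ of positive integers with sum $d$.

Fix a permutation in $S_d$ with cycle lengths $\mu$. Consider its transitive factorisations $(a_1\,b_1)\cdots(a_r\,b_r)$ with $r=d+2g-2+n$, $a_i<b_i$ and $b_1\le\cdots\le b_r$. Counting these with weight $t^{|\{b_1,\ldots,b_r\}|}/(\mu_1\cdots\mu_n)$ gives the *deformed monotone Hurwitz number* $\vec H^t_{g,n}(\mu)$. The *dessin d'enfant enumeration* $D^t_{g,n}(\mu)$ counts connected bicoloured maps of genus $g$ whose labelled faces have $2\mu_1,\ldots,2\mu_n$ sides. Each map is weighted by $t$ per black vertex and divided by its number of automorphisms.

Let $X_{g,n}(\mu)$ denote either polynomial and let $\mathbf e_i$ denote the $i$th unit vector.

**Conjecture** (Coulter, Do and Moskovsky [5, Conjectures 3.13, 3.14 and 4.11]). *The polynomial $X_{g,n}(\mu)$ is real-rooted and interlaces $X_{g,n}(\mu+\mathbf e_i)$ for each $i$.*

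For the Hurwitz numbers, the cases $(g,n)=(0,1)$ and $(1,1)$ were proved in [5] by means of three-term recursions. Zuo and Luo [11] proved real-rootedness in genus zero for all $\mu$. Their paper also points to preprints concerning $d\le10$, single cycles in genus four, and large genus. Large genus asymptotics for fixed $\mu$ are given by Accadia, Lewański and Ruzza [1]. Our results concern arbitrary genus and number of parts, with the degree large in comparison.

**Theorem A** (Almost all roots, Theorem 3.2). *Let $2g-2+n\ge1$. For every $\mu$, the polynomial $X_{g,n}(\mu)$ has a set of at least*
$$d-10^5(2g-2+n)^2$$
*distinct negative roots, such that each $X_{g,n}(\mu+\mathbf e_i)$ has a root strictly between any two consecutive members of the set.*

In particular, the number of non-real roots is bounded in each topology. The proportion of real, interlacing roots tends to $1$ whenever $g+n=o(\sqrt d)$. We have made no attempt to optimise the constant.

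When one part dominates, we can locate the remaining roots as well.

**Theorem B** (All roots, Theorem 4.4). *For every $g\ge1$ and $n\ge1$, there is a constant $K$ such that the following statements hold whenever $\mu_1\ge K(1+\mu_2+\cdots+\mu_n)$.*

- Real-rootedness. *All roots of $X_{g,n}(\mu)$ are real and simple.*
- Interlacing. *The polynomial $X_{g,n}(\mu)$ interlaces $X_{g,n}(\mu+\mathbf e_i)$ for each $i$, strictly apart from the common root $0$.*

Thus, both conjectures hold for a positive proportion of all $\mu$ in each of these topologies. For $n=1$, they have at most finitely many exceptions in each genus. We do not prove the conjectures in full, and Remark 4.5 describes the difficulty that remains.

The argument is organised as follows.

- In Section 2, we use the topological recursion to expand $X_{g,n}(\mu)$ at the two branch points of its spectral curve (Proposition 2.1). We bound every term, uniformly in $g$, $n$ and $\mu$.
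- In Section 3, we show that two complex conjugate terms dominate on most of the negative axis (Proposition 3.1) and deduce Theorem A.
- In Section 4, we study the roots near $t=0$ through a scaling limit (Lemma 4.1) and deduce Theorem B by an exact count.

## 2 Topological recursion on the negative axis

### 2.1 Expansion at the branch points

Set $p=2$ for the Hurwitz numbers and $p=1$ for dessins d'enfant. Throughout, we write
$$\chi=2g-2+n\ge1,\qquad \Delta=3g-3+n,\qquad N=d+p\chi .$$
Note that $\Delta\le\frac32\chi$ and $\Delta+n\le3\chi$. We use $(a)_k$ for the rising factorial and $|k|$ for the sum of the entries of a tuple $k$.

We require two facts from [5].

- *Symmetry* [5, Propositions 3.9 and 4.7]. If $\nu=N-2\chi-2$ is non-negative, then $X_{g,n}(\mu)/t$ is a palindromic polynomial of degree $\nu$ with positive constant term.
- *Topological recursion* [5, Theorems 4.1 and 4.10]. Let $\Lambda=\frac1z+\frac t{1-z}$. Take the spectral curve $(x,y)=(\Lambda^{-1},z\Lambda)$ if $p=2$ and $(x,y)=(\Lambda,z)$ if $p=1$, with the standard $\omega_{0,2}$. Up to a conventional sign, the correlation differentials expand at $z_i=0$ as
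$$\omega_{g,n}=\mathrm d_1\cdots\mathrm d_n\sum_\mu X_{g,n}(\mu)\prod_i\Lambda(z_i)^{-\mu_i}.$$

Parametrise the negative axis by $t=-\tan^2(\theta/2)$ for $0<\theta<\pi$. Introduce a coordinate $w$ and put
$$v=\frac{(w-1)^2}{4w},\qquad v^+=v,\qquad v^-=-1-v,\qquad \eta=1-e^{-2\mathrm i\theta},\qquad \lambda=e^{\mathrm i\theta}(1+\eta v).$$
Then $|\eta|=2\sin\theta$. Define
$$\beta(v,v_i)=\frac{v+v_i+2vv_i}{2(v_i-v)^2}=\sum_{k\ge0}\frac{(k+\frac12)v^k+(k+1)v^{k+1}}{v_i^{k+1}}.$$

Let $\Omega_{g,n}(v_1,\ldots,v_n)$ be the sum of the principal parts at $v=0$ and $v=-1$ of
$$\frac{\lambda^p}{v(1+v)}\,Q_{g,n},$$
evaluated at $v=v_1$. Here, $Q_{1,1}=\frac1{16v(1+v)}$ and $Q_{0,3}=\frac12\beta(v,v_2)\beta(v,v_3)$. For $\chi\ge2$ and $S=\{2,\ldots,n\}$,
$$Q_{g,n}=\Omega_{g-1,n+1}(v,v,v_S)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=S}}\Omega_{g_1,|I_1|+1}(v,v_{I_1})\,\Omega_{g_2,|I_2|+1}(v,v_{I_2})+\sum_{i\in S}\beta(v,v_i)\,\Omega_{g,n-1}(v,v_{S\setminus i}), \tag{1}$$
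where factors of type $(0,1)$ and $(0,2)$ are excluded.

Define coefficients $F_{g,n}$ and basis functions $E_k^\pm$ by
$$\Omega_{g,n}=\sum_{\epsilon\in\{\pm\}^n}\ \sum_{k\in\mathbb Z_{\ge0}^n}F_{g,n}[\epsilon,k]\prod_i(v_i^{\epsilon_i})^{-k_i-1},\qquad E_k^\pm(m)=[w^0]\,\lambda^m(v^\pm)^{-k-1},$$
with the last expansion taken at $w=\infty$. The substitution $w\mapsto-w$ in every variable exchanges $v^+$ and $v^-$. It fixes $v(1+v)$ and $\beta$, and conjugates the coefficients of $\lambda$. Hence,
$$F_{g,n}[-\epsilon,k]=\overline{F_{g,n}[\epsilon,k]},\qquad E_k^-(m)=\overline{E_k^+(m)}. \tag{2}$$

**Proposition 2.1** (Branch point expansion). *With a sign independent of $\mu$ and $\theta$,*
$$\mu_1\cdots\mu_n\,X_{g,n}(\mu)=\pm\frac{(1-t)^N}{(16t)^\chi}\,Y(\mu),\qquad\text{where}\quad Y(\mu)=\sum_{\epsilon,k}F_{g,n}[\epsilon,k]\prod_iE^{\epsilon_i}_{k_i}(\mu_i).$$

*Proof.* Put $\tau=\mathrm i\tan(\theta/2)$ and $z=1/(1+\tau w)$. Then
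$$\Lambda=(1+\tau w)(1+\tau/w)=(1-t)\lambda.$$
The branch points are $w=\pm1$ and the involution is $w\mapsto1/w$. Direct calculation gives
$$\omega_{0,1}(w)-\omega_{0,1}(1/w)=\pm\frac{16t\,v(1+v)}{\Lambda^p}\frac{\mathrm dw}w,\qquad \int_{1/w}^w\omega_{0,2}(w_1,\cdot)=\frac{w-1/w}{4(v_1-v)}\frac{\mathrm dw_1}{w_1},$$
$$\omega_{0,2}(w,w_i)-\omega_{0,2}(1/w,w_i)=\beta(v,v_i)\frac{\mathrm dw}w\frac{\mathrm dw_i}{w_i},\qquad \omega_{0,2}(w,1/w)=-\frac{(\mathrm dw/w)^2}{16v(1+v)}.$$
The recursion kernel is half the ratio of the second expression to the first. Its product with $(\mathrm dw/w)^2$ is therefore
$$\pm\frac{\Lambda^p}{32t}\,\frac{\mathrm dv}{(v_1-v)\,v(1+v)}\,\frac{\mathrm dw_1}{w_1}.$$

Residues at $w=\pm1$ are twice the corresponding residues in $v$, and residues against $\mathrm dv/(v_1-v)$ extract principal parts. Since $\mathrm dw/w$ is odd under the involution, induction on $\chi$ gives
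$$\omega_{g,n}=\Big(\pm\frac{(1-t)^p}{16t}\Big)^\chi\,\Omega_{g,n}\prod_i\frac{\mathrm dw_i}{w_i}.$$
In the case $(0,3)$, the even parts of the two factors $\omega_{0,2}$ produce an additional multiple of $(\mathrm dv)^2$, which contributes no residue. Now multiply by $\prod_i\Lambda(w_i)^{\mu_i}$ and take residues at $w_i=\infty$. ∎

### 2.2 Bounds for the coefficients

For $|k|=\Delta$, define non-negative numbers by $A_{0,3}[0,0,0]=\frac18$, $A_{1,1}[1]=\frac1{16}$ and
$$\begin{aligned}A_{g,n}[k]={}&\sum_{a+b=k_1-2}\Big(A_{g-1,n+1}[a,b,k_S]+\sum A_{g_1,|I_1|+1}[a,k_{I_1}]\,A_{g_2,|I_2|+1}[b,k_{I_2}]\Big)\\&+\sum_{i\in S}(k_i+\tfrac12)\,A_{g,n-1}[k_1+k_i-1,k_{S\setminus i}].\end{aligned} \tag{3}$$
The inner sum is as in (1). A term vanishes if it has a negative index or if its indices have the wrong sum.

Up to normalisation, these are the Witten–Kontsevich intersection numbers, which are well known to govern the leading poles in the topological recursion [6]. Related recursive estimates appear in the work of Aggarwal [2] and of Borot, Eynard and Giacchetto [3]. We need to compare the lower poles with the leading ones without losing a factor exponential in $\chi$. Call $\delta=\Delta-|k|$ the *defect* of $k$.

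**Lemma 2.2.**

(a) *If $\delta<0$, then $F_{g,n}[\epsilon,k]=0$. If $\delta=0$, then $F_{g,n}[\epsilon,k]=e^{\pm\mathrm ip\chi\theta}A_{g,n}[k]$ when all the signs equal $\pm$, and it vanishes otherwise.*

(b) *For $\delta\ge0$ and either value of $\epsilon_1$,*
$$\sum_{\epsilon_2,\ldots,\epsilon_n}|F_{g,n}[\epsilon,k]|\le(128\chi)^\delta A_{g,n}[k+\delta\mathbf e_1].$$

*Proof.* We use induction on $\chi$ and prove (b) with the smaller constant $\gamma_\chi(\delta)=[z^\delta](1-128z)^{-\chi}$. The two cases with $\chi=1$ follow directly from the definition.

For $\chi\ge2$, write $u=v^{\epsilon_1}$ and $\phi_a^{\epsilon'}=(u/v^{\epsilon'})^{a+1}$. This equals $1$ if $\epsilon'=\epsilon_1$ and $(-u/(1+u))^{a+1}$ otherwise. By (1), $F_{g,n}[\epsilon,k]$ is a sum of terms of two kinds.

- *Cuts.* A coefficient of $\Omega_{g-1,n+1}$, or a product of two coefficients, carries indices $(\epsilon',a)$ and $(\epsilon'',b)$ in the slots occupied by $v$. It is multiplied by
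$$[u^j]\,\frac{\lambda^p}{1+u}\,\phi_a^{\epsilon'}\phi_b^{\epsilon''},\qquad j=a+b+2-k_1.$$
- *Joins.* For $i\in S$ with $\epsilon_i=\epsilon_1$, a coefficient of $\Omega_{g,n-1}$ with first index $(\epsilon',a)$ is multiplied by $k_i+\frac12$ and by
$$[u^j]\,\frac{\lambda^p}{1+u}\Big(1+\frac{k_i+1}{k_i+\frac12}u\Big)\phi_a^{\epsilon'},\qquad j=a+1-k_1-k_i.$$

In each term, $\delta$ equals $j$ plus the defects of the coefficients involved. The displayed functions of $u$ are holomorphic and bounded by $16$ on $|u|\le\frac12$. At $u=0$, they equal $e^{\mathrm ip\epsilon_1\theta}$ if the new signs agree with $\epsilon_1$, and vanish otherwise. This proves (a). Together with Cauchy's estimate, it also shows that the moduli of their $j$th coefficients, summed over the new signs, total at most $128^j$.

Now sum over $\epsilon_2,\ldots,\epsilon_n$ and apply the inductive bound, which adds each defect to the first index of its coefficient. For fixed $j$ and fixed defects, this produces distinct terms of the recursion (3) for $A_{g,n}[k+\delta\mathbf e_1]$. Each term of that recursion thus receives a total weight of at most
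$$\sum_{j+\delta'=\delta}128^j\gamma_{\chi-1}(\delta')\qquad\text{or}\qquad\sum_{j+\delta_1+\delta_2=\delta}128^j\gamma_{\chi_1}(\delta_1)\gamma_{\chi_2}(\delta_2),$$
where $\chi_1+\chi_2=\chi-1$. Both sums equal $\gamma_\chi(\delta)$. ∎

By (a) and the symmetry of $\omega_{g,n}$, the numbers $A_{g,n}[k]$ are symmetric in $k$. Induction in (3) gives $A_{g,n}[\Delta\mathbf e_1]>0$.

**Lemma 2.3.** *If $|k|=\Delta-1$, then $A_{g,n}[k+\mathbf e_i]\le3A_{g,n}[k+\mathbf e_j]$ for all $i$ and $j$.*

*Proof.* By symmetry, take $j=1\ne i$. There is nothing to prove when $\chi=1$. Otherwise, expand both sides using (3).

The two terms that join the first index to the $i$th differ by the factor $(k_i+\frac32)/(k_i+\frac12)\le3$. In every other term on the left, move the extra unit from the $i$th index to the first index of the same factor. By induction, this costs a factor of at most $3$, and it produces distinct terms on the right. ∎

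### 2.3 Bounds for the basis functions

Write $E_k=E_k^+$. We have $[w^0]v^j=\binom{-1/2}j$ for $j\ge0$ and $[w^0]v^j=0$ for $j<0$. Therefore,
$$E_k(m)=e^{\mathrm im\theta}\sum_{l\ge k+1}\binom ml\binom{-1/2}{l-k-1}\eta^l. \tag{4}$$
The definition also gives
$$E_k(m+1)=e^{\mathrm i\theta}\big(E_k(m)+\eta E_{k-1}(m)\big). \tag{5}$$
Since $\lambda=\cos\theta+\frac{\mathrm i}2(w+w^{-1})\sin\theta$, Laplace's integral identifies $E_{-1}(m)$ with the Legendre polynomial $P_m=P_m(\cos\theta)$.

**Lemma 2.4.** *Let $m\ge1$, $M=m|\eta|$ and $R_k=(M+6k)^k-M^k$.*

(a) *The number $e^{-\mathrm im\theta}E_0(m)$ has positive real part.*

(b) *The ratio $\rho(m)=E_0(m+1)/E_0(m)$ satisfies $\operatorname{Im}\rho(m)\ge\frac12\sin\theta$.*

(c) *For $k\ge0$,*
$$\big|(\tfrac32)_kE_k(m)-(m\eta)^kE_0(m)\big|\le R_k|E_0(m)|,$$
$$(\tfrac32)_k\,\big|E_k(m+1)-\rho(m)E_k(m)\big|\le|\eta|\,R_k|E_0(m)|.$$

*Proof.* (a) Put $\zeta=e^{-2\mathrm i\theta}\ne1$. Equation (5) and the Legendre generating function give
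$$e^{-\mathrm im\theta}E_0(m)=(1-\zeta)\,[z^{m-1}](1-z)^{-3/2}(1-\zeta z)^{-1/2}=(1-\zeta)\sum_{j=0}^{m-1}c_j\zeta^j,$$
where $c_j=\frac{(1/2)_j}{j!}\frac{(3/2)_{m-1-j}}{(m-1-j)!}$ is positive and strictly decreasing. With $c_m=0$, this equals $\sum_{j=1}^m(c_{j-1}-c_j)(1-\zeta^j)$, whose real part is positive.

(b) Let $x=\cos\theta$. Induction using (5) and the Legendre three-term recursion gives $E_0(m)=2m(P_m-e^{-\mathrm i\theta}P_{m-1})$. Since $(1-x^2)P_m'=m(P_{m-1}-xP_m)$, we obtain
$$E_0(m)=\eta\,(mP_m+\mathrm i\sin\theta\,P_m'). \tag{6}$$
It follows from (5) that
$$\frac{\operatorname{Im}\rho(m)}{\sin\theta}=1+\frac{mP_m^2-xP_mP_m'}{m^2P_m^2+(1-x^2)P_m'^2}.$$
As $P_m$ is real-rooted, we have $P_m'^2\ge P_mP_m''$. Legendre's differential equation turns this into
$$2xP_mP_m'\le m(m+1)P_m^2+(1-x^2)P_m'^2.$$
So the last fraction is at least $-\frac12$.

(c) The constant term of $w\frac{\partial}{\partial w}\big[(1+\eta v)^{m+1}v^{-k-1}(w-w^{-1})\big]$ vanishes. Suppressing the argument $m$, this says that
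$$(k+\tfrac12)E_k=\big[(m+\tfrac12-k)\eta-k\big]E_{k-1}+(m+1-k)\eta E_{k-2}.$$
Put $r_k=(\frac32)_kE_k/E_0$. We have $|m\eta E_{-1}|\le|E_0|$ by (6), and $r_k=0$ for $k\ge m$ by (4). Hence,
$$|r_1-m\eta|\le3,\qquad|r_k-m\eta\,r_{k-1}|\le3k|r_{k-1}|+kM|r_{k-2}|\quad(k\ge2). \tag{7}$$

We also have $|r_1|\le4M$. For $M\ge1$, this follows from (7). For $M\le1$, it follows from (4), which gives $|E_1|\le M^2$ and $|E_0|\ge M/2$.

For $1\le k\le L/6$, induction using (7) now yields
$$|r_k-(m\eta)^k|\le(M+L)^k-M^k,\qquad|r_k|\le4M(M+L)^{k-1}.$$
Taking $L=6k$ proves the first inequality of (c). By (5), the left side of the second, divided by $|\eta E_0|$, equals
$$\Big|(k+\tfrac12)r_{k-1}-\frac{E_{-1}}{E_0}r_k\Big|\le(k+\tfrac92)(M+6k)^{k-1}\le R_k.$$
For $k=0$, both left sides vanish. ∎

## 3 Interlacing phenomena

### 3.1 The dominant term

Let $Z(\mu)$ be the sum of the terms of $Y(\mu)$ with $\epsilon_1=+$. By (2), we have $Y=2\operatorname{Re}Z$. Define
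$$V_\delta(x)=\sum_{|k|=\Delta-\delta}A_{g,n}[k+\delta\mathbf e_1]\prod_i\frac{x_i^{k_i}}{(3/2)_{k_i}},\qquad Z_0=e^{\mathrm ip\chi\theta}\,\eta^\Delta\,V_0(\mu)\prod_iE_0(\mu_i).$$
The quantity $Z_0$ is non-zero and symmetric in $\mu$.

**Proposition 3.1** (Dominant term). *If $d\sin\theta\ge4\cdot10^4\chi^2$, then*
$$|Z(\mu)-Z_0|\le\tfrac1{20}|Z_0|,\qquad|Z(\mu+\mathbf e_1)-\rho(\mu_1)Z(\mu)|\le\tfrac1{20}|\eta|\,|Z_0|.$$

*Proof.* Put $M_i=\mu_i|\eta|$, so that $\sum_iM_i=2d\sin\theta$ and $|Z_0|=V_0(M)\prod_i|E_0(\mu_i)|$.

Multiplication by $M_i$ changes the monomial of $V_\delta(M)$ indexed by $k$ into the one indexed by $k'=k+\mathbf e_i$, with a factor $k_i'+\frac12\le\frac32k_i'$. Summing over $i$ and using Lemma 2.3 gives
$$2d\sin\theta\;V_\delta(M)\le\tfrac92\Delta\,V_{\delta-1}(M)\le7\chi\,V_{\delta-1}(M). \tag{8}$$

By Lemmas 2.2 and 2.4, the moduli of the terms of $Z(\mu)$ total at most $\prod_i|E_0(\mu_i)|$ times
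$$\sum_{\delta\ge0}(128\chi)^\delta\sum_{|k|=\Delta-\delta}A_{g,n}[k+\delta\mathbf e_1]\prod_i\frac{(M_i+6k_i)^{k_i}}{(3/2)_{k_i}}. \tag{9}$$
Expand the powers binomially. Write $k=k'+l$, where $k_i'$ is the exponent of $M_i$, and put $j=|l|$. We have
$$\binom{k_i}{l_i}\frac{(6k_i)^{l_i}}{(3/2)_{k_i}}\le\frac{(6k_i)^{l_i}}{l_i!\,(3/2)_{k_i'}}\le\frac{(6e)^{l_i}}{(3/2)_{k_i'}}\binom{k_i'+l_i}{l_i}.$$
Lemma 2.3 gives $A_{g,n}[k+\delta\mathbf e_1]\le3^jA_{g,n}[k'+(\delta+j)\mathbf e_1]$. For fixed $k'$,
$$\sum_{|l|=j}\prod_i\binom{k_i'+l_i}{l_i}=[z^j](1-z)^{-|k'|-n}\le(3\chi)^j.$$
Since $54e<150$, the part of (9) with given $(\delta,j)$ is at most $(150\chi)^{\delta+j}V_{\delta+j}(M)$. By (8), this is at most
$$q^{\delta+j}V_0(M),\qquad\text{where}\quad q=\frac{525\chi^2}{d\sin\theta}<\frac1{50}.$$

Lemmas 2.2(a) and 2.4(c) show that $Z(\mu)-Z_0$ is bounded in the same way by the parts with $(\delta,j)\ne(0,0)$. The first claim follows, as $(1-q)^{-2}-1<\frac1{20}$.

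For the second claim, apply the second inequality of Lemma 2.4(c) to the factor with $i=1$. This supplies a factor $|\eta|$ and leaves only terms with $l_1\ge1$, so the same bound applies. ∎

### 3.2 Counting roots

We refer to $\theta$ as the *angle* of the negative number $-\tan^2(\theta/2)$.

**Theorem 3.2** (Almost all roots). *Let $J$ be an integer with $5\cdot10^4\chi^2\le J<N/2$ and put*
$$\theta_J=\frac\pi N\Big(J-\frac{\Delta+n}2\Big).$$
*Then $X_{g,n}(\mu)$ has $N-2J$ distinct negative roots with angles in $(\theta_J,\pi-\theta_J)$, at which each $X_{g,n}(\mu+\mathbf e_i)$ takes non-zero values of alternating sign.*

*Proof.* The hypothesis implies $d\ge N/2$. Thus, $d\sin\theta\ge J-\frac32\chi$ on $[\theta_J,\pi-\theta_J]$, and Proposition 3.1 applies there.

By Lemma 2.4(a) and the identity $\arg\eta=\frac\pi2-\theta$, the function $Z_0$ has a continuous argument $\Phi$ satisfying
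$$|\Phi(\theta)-N\theta|<\tfrac\pi2(\Delta+n).$$
Hence, $\Phi(\theta_J)<J\pi$ and $\Phi(\pi-\theta_J)>(N-J)\pi$. For $l=J,\ldots,N-J-1$, choose successive intervals that $\Phi$ maps onto $[l\pi,(l+1)\pi]$, with endpoints going to endpoints. At the ends of each interval, $Z_0$ is real with opposite signs. So $Y(\mu)$ vanishes at an interior point.

At such a point, $Z(\mu)=\mathrm iy$ with $y$ real. Proposition 3.1 shows that $|y|\ge\frac{19}{20}|Z_0|$ and that $y$ has sign $(-1)^l$. It also gives
$$\big|Y(\mu+\mathbf e_1)+2y\operatorname{Im}\rho(\mu_1)\big|\le\tfrac15|Z_0|\sin\theta.$$
By Lemma 2.4(b), $Y(\mu+\mathbf e_1)$ has sign $(-1)^{l+1}$. Since $Y$ and $Z_0$ are symmetric, the same holds for every $Y(\mu+\mathbf e_i)$. Finally, the prefactor in Proposition 2.1 has constant sign for $t<0$. ∎

Theorem A follows by taking $J=5\cdot10^4\chi^2$, since it is vacuous when $N\le2J$.

## 4 Roots near the origin

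### 4.1 A scaling limit

In this section, we fix $g\ge1$ and $n\ge1$, and study angles of order $1/d$.

**Lemma 4.1** (Scaling limit). *There is an entire function $\Psi_{g,n}$ on $\mathbb C^n$ with the following property. If $\theta\to0$ and $\theta\mu\to s$, where $\theta$ may be complex, then*
$$\theta^{2\chi-n}X_{g,n}(\mu)\to\Psi_{g,n}(s),\qquad\theta^{2\chi-n-1}\big(X_{g,n}(\mu+\mathbf e_i)-X_{g,n}(\mu)\big)\to\partial_i\Psi_{g,n}(s).$$
*Up to sign, it is the same function for both families.*

*Proof.* With $s=m\theta$, equation (4) becomes
$$\frac{E_k(m)}{m\theta}=e^{\mathrm is}\sum_{l\ge k+1}\binom{-1/2}{l-k-1}\frac{(s-\theta)(s-2\theta)\cdots(s-(l-1)\theta)}{l!}\Big(\frac\eta\theta\Big)^l.$$
By the ratio test, this is holomorphic for $s\in\mathbb C$ and $|\theta|<\frac14$. The same holds for $E_k^-$ and for $(1-t)^m=\exp\big(s\,\theta^{-1}\log(1-t)\big)$.

The coefficients $F_{g,n}[\epsilon,k]$ are entire in $\theta$. So Proposition 2.1 gives
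$$\theta^{2\chi-n}X_{g,n}(\mu)=G(\theta\mu;\theta),$$
with $G$ holomorphic on $\mathbb C^n\times\{|\theta|<\frac14\}$. Take $\Psi_{g,n}=G(\,\cdot\,;0)$. At $\theta=0$ we have $\lambda=1$, so the coefficients do not depend on $p$. ∎

### 4.2 The one-point limit

The Laguerre–Pólya class consists of the locally uniform limits of real polynomials with only real roots. We use two of its classical properties [9].

- It is preserved by the linear operator $\mathcal B:z^m\mapsto z^m/m!$.
- If $f\not\equiv0$ belongs to the class and has a zero, then $(f'/f)'<0$ on the real line away from the zeros of $f$.

**Lemma 4.2.** *The non-zero zeros of $\Psi_{g,1}$ are real and simple. For all sufficiently large $j$, exactly $j$ of them lie in the interval $\big(0,\pi(j+\frac{g+1}2)\big)$.*

The coefficient recursion in the proof is a form of the Harer–Zagier recursion [7]. The numbers $b_{g,k}$ occur in the work of Chapuy, Féray and Fusy [4], and closely related polynomials were studied by Li and Reidys [8].

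*Proof.* **Coefficients.** Put $h_g(d)=d\,\vec H^t_{g,1}(d)$. The one-point recursion [5, Theorem 3.12] states that
$$d\,h_g(d)-(2d-3)(1+t)h_g(d-1)+(d-3)(1-t)^2h_g(d-2)=d(d-1)^2h_{g-1}(d).$$
For $d\ge2$, the coefficient of $t^{k+1}$ in $h_g(d)$ is a polynomial in $d$ of degree at most $2k+4g$. In genus zero, it is the Narayana number $\frac1{d-1}\binom{d-1}{k+1}\binom{d-1}k$. In positive genus, the claim follows from Proposition 2.1. Indeed, $(1-t)^{p\chi}F_{g,1}$ is polynomial in $\tau$, while $[\tau^l]\Lambda^d$ is polynomial in $d$ of degree at most $l$.

Let $\psi_{g,k}$ be the coefficient of $d^{2k+4g}$ in this polynomial. Lemma 4.1 gives
$$\Psi_{g,1}(T)=\pm T^{4g-3}\sum_{k\ge0}\psi_{g,k}(-T^2/4)^{k+1}.$$
Comparing coefficients of $t^{k+1}d^{2k+4g-1}$ in the recursion gives
$$(k+2g)(k+2g+1)\psi_{g,k}=\psi_{g,k-1}+\tfrac14\psi_{g-1,k}.$$
Set $b_{g,k}=4^g(k+2g)!\,(k+2g+1)!\,\psi_{g,k}$ and $B_g(z)=\sum_kb_{g,k}z^k$. With $\vartheta=z\frac{\mathrm d}{\mathrm dz}$, we obtain
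$$B_0=\frac1{1-z},\qquad(1-z)B_g=(\vartheta+2g)(\vartheta+2g-1)B_{g-1}.$$

**Real zeros.** We claim that $B_g=U_g(z)/(1-z)^{3g+1}$, where $U_g$ has degree $g-1$ and $g-1$ distinct negative roots. This holds for $B_1=2/(1-z)^4$.

For $g\ge2$, the function $z^{2g-1}B_{g-1}$ vanishes at $0$, at $-\infty$ and at $g-2$ points between them. By Rolle's theorem, $(\vartheta+2g-1)B_{g-1}$ has at least $g-1$ negative zeros. Multiplying it by $z^{2g}$ and applying Rolle's theorem again shows that $B_g$ does too. Since $\vartheta+2g$ annihilates $z^{-2g}$, we have $B_g=O(z^{-2g-2})$ at infinity. Hence $\deg U_g\le g-1$, and the claim follows because $b_{g,0}>0$.

We can therefore write
$$z^{2g}B_g(z)=\frac1{1-z}R\Big(\frac z{1-z}\Big),\qquad R(u)=u^{2g}(1+u)^g\,U_g\Big(\frac u{1+u}\Big),$$
where $R$ is a real-rooted polynomial. Comparing coefficients gives
$$f(z):=\sum_kb_{g,k}\frac{z^{k+2g}}{(k+2g)!}=e^z(\mathcal BR)(z).$$
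Thus, $f$ and all the functions $f_l=\mathcal B(z^lf)$ belong to the Laguerre–Pólya class. Now $f_1=4^g\sum_k\psi_{g,k}z^{k+2g+1}$ has non-negative coefficients, so its zeros are non-positive. Hence, the zeros of $\Psi_{g,1}$ are real.

**Simple zeros.** Since $f_{l+1}'=f_l$, the second classical property shows that a multiple zero of $f_l$ is also a multiple zero of $f_{l+1}$. A multiple zero $z_0\ne0$ of $f_1$ would therefore be a zero of every $f_l$ with $l\ge1$. This is impossible, because
$$(l+2g)!\,z_0^{-l-2g}f_l(z_0)\to\frac{b_{g,0}}{(2g)!}>0\qquad\text{as }l\to\infty.$$

**Number of zeros.** The form of $B_g$ shows that $b_{g,k}=(k+1)_{2g+1}P(k)$, for a polynomial $P$ of degree exactly $g-1$. Thus,
$$\psi_{g,k}=\frac{4^{-g}P(k)}{k!\,(k+2g)!}.$$
Expanding $P$ in falling factorials of $k+2g$ expresses $T^{1-4g}\Psi_{g,1}(T)$ in terms of Bessel functions as
$$\sum_{r=g+1}^{2g}a_rT^{-r}\mathrm J_r(T),\qquad a_{g+1}\ne0.$$

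For $\operatorname{Re}T\ge0$, we have [10]
$$\mathrm J_r(T)=\sqrt{\tfrac2{\pi T}}\Big(\cos\big(T-\tfrac{r\pi}2-\tfrac\pi4\big)+O\big(e^{|\operatorname{Im}T|}/|T|\big)\Big).$$
All summands are even, so the one with $r=g+1$ dominates on the circle $|T|=\pi(j+\frac{g+1}2)$ for large $j$. The zeros of $\mathrm J_{g+1}$ are real, its positive zeros are simple, and the $j$th is $\pi(j+\frac{g+1}2-\frac14)+o(1)$ [10]. Rouché's theorem completes the proof. ∎

### 4.3 One dominant part

**Lemma 4.3.** *We have $\Psi_{g,n}(T\mathbf e_1)=\pm T^{n-1}\Psi_{g,1}(T)$. At each positive zero of this function,*
$$\partial_i\Psi_{g,n}(T\mathbf e_1)=\tfrac12\,\partial_1\Psi_{g,n}(T\mathbf e_1)\qquad(2\le i\le n).$$

*Proof.* Assume $n\ge2$. By Lemma 4.1, we may work with dessins d'enfant. When the first part is $1$ or $2$, their cut-and-join recursion [5, Proposition 4.8] gives
$$D^t_{g,n}(1,\mu_S)=|\mu_S|\,D^t_{g,n-1}(\mu_S),$$
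$$2D^t_{g,2}(2,m)=(m+1)D^t_{g,1}(m+1)+(1+t)\,m\,D^t_{g,1}(m).$$
For $\mu=(m,1,\ldots,1)$, it follows that $D^t_{g,n}(\mu)=(m)_{n-1}D^t_{g,1}(m)$ and
$$2D^t_{g,n}(\mu+\mathbf e_2)=D^t_{g,n}(\mu+\mathbf e_1)+(1+t)\frac{m+n-1}{m+1}D^t_{g,n}(\mu).$$

Set $\theta=T/m$ and let $m\to\infty$. The first of these two identities gives the first claim. In the second, the last coefficient is $1+O(\theta)$. Subtracting $2D^t_{g,n}(\mu)$ and applying Lemma 4.1 at a zero gives the claim for $i=2$, and hence for all $i\ge2$ by symmetry. ∎

The following is equivalent to Theorem B.

**Theorem 4.4** (All roots). *Let $\mu$ run through a sequence with $d\to\infty$ and $\mu_1/d\to1$. For all sufficiently late terms, the roots of $X_{g,n}(\mu)/t$ are negative and simple, and this polynomial strictly interlaces each $X_{g,n}(\mu+\mathbf e_i)/t$.*

*Proof.* Let $T_1<T_2<\cdots$ be the positive zeros of $\Psi_{g,n}(T\mathbf e_1)$. They are simple, by Lemmas 4.2 and 4.3. For each fixed $l$, Lemma 4.1 and the change of sign at $T_l$ give a root of $X_{g,n}(\mu)$ with angle $(T_l+o(1))/d$.

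**Real-rootedness.** Fix a large integer $j$ and apply Theorem 3.2 with $J=j+1+\chi$. Since $\Delta+n=3g-3+2n$, we have
$$d\,\theta_J\to\pi\Big(j+\frac{g+1}2\Big).$$
By Lemma 4.2, there are eventually at least $j$ roots with angles in $(0,\theta_J)$. The symmetry $t\mapsto1/t$ gives $j$ more with angles in $(\pi-\theta_J,\pi)$. Together with the roots of Theorem 3.2, we have found
$$2j+(N-2J)=N-2\chi-2=\nu$$
distinct negative roots. This is the degree of $X_{g,n}(\mu)/t$, so the list is complete. Write it as $0>t_1>\cdots>t_\nu$.

**Interlacing.** Put $W(t)=X_{g,n}(\mu+\mathbf e_i)/t$. We show that $W(t_l)$ has sign $(-1)^l$ for every $l$.

The count above also applies with $j+1$ in place of $j$. So $t_l$ has angle $(T_l+o(1))/d$ for $l\le j+1$. Since $X_{g,n}(\mu)$ is negative on $(t_1,0)$, the function $\Psi_{g,n}(T\mathbf e_1)$ is negative on $(0,T_1)$. By Lemma 4.3, every partial derivative $\partial_i\Psi_{g,n}(T_l\mathbf e_1)$ then has sign $(-1)^{l-1}$. Evaluating the second limit of Lemma 4.1 at $t_l$ gives the required sign for $l\le j+1$.

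Theorem 3.2 shows that the signs continue to alternate for $j+1\le l\le\nu-j$. The last $j$ signs follow from the first $j$, because $t_{\nu+1-l}=1/t_l$ and $W$ is palindromic of degree $\nu+1$.

Finally, $W(0)>0$ and $W$ has sign $(-1)^{\nu+1}$ near $-\infty$. It therefore has a root in each of the $\nu+1$ intervals into which $t_1,\ldots,t_\nu$ divide the negative axis. ∎

**Remark 4.5.** By Lemma 4.1 and Hurwitz's theorem, the real-rootedness conjecture for either family would imply that $T\mapsto\Psi_{g,n}(Ta)$ belongs to the Laguerre–Pólya class for every $a$ in the simplex $\{a_i\ge0,\ \sum_ia_i=1\}$. Our results give this near the vertices. We have not proved it on the whole simplex, which would be necessary to remove the exceptional roots from Theorem A.

## References

1. D. Accadia, D. Lewański and G. Ruzza. On the large genus of Hurwitz numbers. arXiv:2604.12880, 2026.
2. A. Aggarwal. Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials. *Invent. Math.* 226, 2021.
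3. G. Borot, B. Eynard and A. Giacchetto. The factorial growth of topological recursion. arXiv preprint, 2024.
4. G. Chapuy, V. Féray and É. Fusy. A simple model of trees for unicellular maps. *J. Combin. Theory Ser. A* 120, 2013.
5. X. Coulter, N. Do and E. Moskovsky. Integration on complex Grassmannians, deformed monotone Hurwitz numbers, and interlacing phenomena. *Canad. J. Math.*, 2025. Numbering follows arXiv:2308.04015.
6. B. Eynard and N. Orantin. Topological recursion in enumerative geometry and random matrices. *J. Phys. A* 42, 2009.
7. J. Harer and D. Zagier. The Euler characteristic of the moduli space of curves. *Invent. Math.* 85, 1986.
8. T. J. X. Li and C. M. Reidys. A combinatorial interpretation of the $\kappa^\star_g(n)$ coefficients. arXiv preprint, 2014.
9. G. Pólya and I. Schur. Über zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen. *J. Reine Angew. Math.* 144, 1914.
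10. G. N. Watson. *A Treatise on the Theory of Bessel Functions*, second edition, Chapters VII and XV. Cambridge University Press, 1944.
11. B. Zuo and X. Luo. Simple real zeros of genus-zero deformed monotone Hurwitz polynomials. arXiv:2612.31266, 2026.
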